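\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}^{+}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}

\begin{document}
\title[Transition matrices and Lyapunov reducibility]{Transition matrices, Lyapunov reducibility and almost periodic feedbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary time-varying linear control systems, we determine the set of transition matrices that can be produced by linear state feedback on a given interval. We also show, in every dimension, that uniform complete controllability is equivalent to global Lyapunov reducibility: a bounded feedback can make the system kinematically similar to any prescribed one. For almost periodic coefficients with a dense frequency module, the feedback and the transformation can be chosen almost periodic with frequencies in the same module.
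\end{abstract}
\maketitle

\section{Introduction}

Pole placement relates controllability to the dynamics that can be produced by feedback, cf. Wonham \cite{Won} for constant and Brunovsk\'y \cite{Bru} for periodic coefficients. This paper treats the general time-varying case,
\begin{equation}
\dot x=A(t)x+B(t)u,\qquad x\in\R^{n},\ u\in\R^{m},\label{sys}
\end{equation}
where $A$ and $B$ are locally integrable. A feedback is a bounded measurable function $U$ with values in $\R^{m\times n}$. It yields the closed loop system
\begin{equation}
\dot x=(A(t)+B(t)U(t))x.\label{closed}
\end{equation}
We write $X_{U}(t,s)$ for the transition matrix of (\ref{closed}) and $X(t,s)$ if $U=0$.

The role of the eigenvalues is now taken by the invariants of Lyapunov transformations, such as Lyapunov and Bohl exponents, the dichotomy spectrum, regularity and reducibility. The strongest form of pole placement assigns all of them at once, by making (\ref{closed}) kinematically similar to an arbitrarily prescribed system $\dot z=C(t)z$. This property is called global Lyapunov reducibility. The question whether it follows from uniform complete controllability has been studied since the 1990s and, to our knowledge, has remained open in general. Behind it stands a problem on a finite interval: which matrices occur as $X_{U}(b,a)$? Controllability does not answer this, since all columns must be steered in such a way that the matrix never becomes singular.

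There are three main results. Theorem \ref{Thm_reach} characterizes the matrices $X_{U}(b,a)$ by finitely many rank and sign conditions, with no assumption on the system, and Corollary \ref{Cor_full} derives a necessary and sufficient condition for reaching every matrix of positive determinant. Theorem \ref{Thm_uniform} shows that uniform complete controllability, uniform global attainability and global Lyapunov reducibility are equivalent, and gives the optimal bound for the required time. Theorem \ref{Thm_ap} solves the reducibility problem within the class of almost periodic systems. In particular, a controllable quasi-periodic system which is not periodic can be reduced to any constant coefficient matrix by a quasi-periodic feedback and a quasi-periodic transformation, without new frequencies and without Diophantine or smallness conditions.

The assignment of Lyapunov invariants is the subject of the monograph Makarov and Popova \cite{MPbook}. Positive answers for $n=2$ are due to Makarov and Popova \cite{MP99} and Kozlov and Ints \cite{KI}, and for periodic systems to Popova \cite{Pop03} and Kozlov \cite{Koz20}. Popova \cite{Pop04} treats target systems of scalar type, and Zaitsev \cite{ZaiH} considers systems in Hessenberg form. Kozlov \cite{Koz18} gives a criterion for uniform global attainability based on triangular factorizations. For the assignment of spectra in discrete time see Babiarz et al. \cite{Bab} and Cuong and Doan \cite{CD}.

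For constant controllable pairs $(A,B)$, Abdelgalil and Georgiou \cite{AG}, completing work of Brockett \cite{Bro}, proved that every matrix of positive determinant can be reached in any time. The time-varying case is posed in Liu, Zhang and Tsiotras \cite[Problems 1 and 2]{LZT}. They solve it under the assumption that $[a,b]$ splits into five intervals on each of which the Gramian has the same rank as on $[a,b]$. We remove this assumption. It also turns out that three such intervals suffice for their conclusion, while two do not. Section \ref{Sec_uniform} uses two devices from \cite{LZT}, which are identified there.

The paper is organized as follows. Section \ref{Sec_alg} solves an algebraic problem on products of subgroups of the general linear group. Section \ref{Sec_reach} uses this to describe the reachable transition matrices. Section \ref{Sec_uniform} deals with bounds that are uniform in time and with Lyapunov reducibility, and Section \ref{Sec_ap} with almost periodic systems. Example \ref{Example} serves to show that the results are sharp.

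\textbf{Notation.} $\GL$ is the group of real $n\times n$ matrices with positive determinant. Norms are Euclidean norms and the associated operator norms. The determinant of an empty matrix, or of the map on the zero space, is $1$. A subspace of $\R^n$ is proper if it is different from $\R^{n}$.

\section{Products of subgroups\label{Sec_alg}}

In this section we show that membership in a long product of certain subgroups of $\GL$ can be tested on products with three factors.

For a subspace $S\subset\R^{n}$ let
\[
G(S):=\{g\in\GL\mid\im(g-I)\subset S\}.
\]
An invertible matrix $g$ with $\im(g-I)\subset S$ maps $S$ onto itself and induces the identity on $\R^{n}/S$. Hence the same holds for $g^{-1}$, and $\det g=\det(g|_{S})$. In particular, $G(S)$ is a group, and it increases with $S$.

\begin{definition}
Let $P,M,F$ be subspaces of $\R^{n}$ and $H\in\GL$. Put $V:=P+M+F$ and $N:=HP+F$. Then $H$ is \emph{compatible} with $(P,M,F)$ if the following holds:

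(C1) $H\in G(V)$;

(C2) $M+N=V$;

(C3) if $M\cap N=0$, then $\det(\pi H|_{M})>0$, where $\pi:V\rightarrow M$ is the projection along $N$.
\end{definition}

In the application, the three subspaces contain the directions that can be controlled in the past, in a middle interval and in the future.

\begin{lemma}\label{Lem_nec}
Let $H=g_{3}g_{2}g_{1}\in\GL$, where the images of $g_{1}-I$, $g_{2}-I$ and $g_{3}-I$ lie in $P$, $M$ and $F$, respectively. Then (C1) and (C2) hold. If $M\cap N=0$, then $\det(\pi H|_{M})=\det g_{2}$. In particular, every element of $G(F)G(M)G(P)$ is compatible with $(P,M,F)$.
\end{lemma}

\begin{proof}
All three factors induce the identity on $\R^n/V$, which gives (C1). We have $HP=g_{3}g_{2}P$, and $g_{3}g_{2}$ induces the identity modulo $M+F$. Thus $HP+M+F=V$, which is (C2). For $x\in M$ one has
\[
g_{1}^{-1}x\in x+P\quad\text{and}\quad Hg_{1}^{-1}x=g_{3}g_{2}x\in g_{2}x+F.
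\]
Hence $Hx-g_{2}x\in N$. If $M\cap N=0$, this means $\pi H|_{M}=g_{2}|_{M}$.
\end{proof}

A sequence of sets $\sR_{j}$ has the \emph{interval property} if $\sR_{i}\cap\sR_{l}\subset\sR_{j}$ whenever $i\leq j\leq l$. We write $Z[\sR,\sC]$ for the submatrix of $Z$ with rows in $\sR$ and columns in $\sC$.

\begin{lemma}\label{Lem_signs}
Let $(\sR_{j},\sC_{j})$, $j=1,\ldots,p$, be pairwise different pairs of finite sets of row and column indices with $\#\sR_{j}=\#\sC_{j}\geq1$. Suppose that $(\sR_j)$ and $(\sC_j)$ have the interval property. Then for all $\varepsilon_{j}\in\{\pm1\}$ there is a real matrix $Z$ with $\varepsilon_{j}\det Z[\sR_{j},\sC_{j}]>0$ for every $j$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being void. Let $q$ be the first index for which $\#\sR_{q}$ is maximal.

The $q$-th pair contains both a row and a column which occur in no earlier pair. This is trivial for $q=1$, and otherwise it follows from $\#\sR_{q-1}<\#\sR_{q}$ and the interval property. It also contains a row or a column which occurs in no later pair. This is trivial for $q=p$. Otherwise the $q$-th pair is not contained in the next one, since it has maximal size and the two pairs are different, and the interval property applies again.

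Combining this row or column with an index of the other kind that occurs in no earlier pair, we find an entry $Z_{rc}$ which belongs to the $q$-th submatrix and to no other. By induction, the matrices $Z$ for which the other $p-1$ minors have the required signs form a nonvoid open set. Choose $Z$ in this set such that the cofactor of $Z_{rc}$ in $Z[\sR_{q},\sC_{q}]$ is not zero. A change of $Z_{rc}$ then gives the $q$-th minor the required sign and does not affect the others.
\end{proof}

We will use the standard fact that any two chains of subspaces of a finite dimensional vector space have a common adapted basis, i.e., a basis such that every member of either chain is spanned by basis vectors. The basis of loops in the following proof is an analogue of the trellis-oriented generator matrices of coding theory, cf. Kschischang and Sorokine \cite{KS}.

\begin{theorem}\label{Thm_alg}
Let $S_{1},\ldots,S_{k}$ be subspaces of $\R^{n}$ and put $S_{ij}:=S_{i+1}+\cdots+S_{j}$, with $S_{ii}=0$. For $H\in\GL$ the following are equivalent:

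(i) $H\in G(S_{k})\cdots G(S_{1})$.

(ii) $H\in G(S_{jk})G(S_{ij})G(S_{0i})$ for all $0\leq i\leq j\leq k$.

(iii) $H$ is compatible with $(S_{0i},S_{ij},S_{jk})$ for all $0\leq i\leq j\leq k$.
\end{theorem}

\begin{proof}
Grouping factors shows that (i) implies (ii), and (ii) implies (iii) by Lemma \ref{Lem_nec}. Assume (iii) and put
\[
P_{j}:=S_{0j},\quad F_{j}:=S_{jk},\quad D_{j}:=P_{j}\cap F_{j},\quad E_{j}:=P_{j}\cap H^{-1}F_{j}.
\]
Condition (C2) for $i=j$ says that $HP_{j}+F_{j}=P_{j}+F_{j}$. Therefore
\begin{equation}
\dim E_{j}=\dim(HP_j\cap F_j)=\dim D_{j}.\label{dim}
\end{equation}

\emph{Step 1: Two bases.} A path is a sequence $x=(x_{0},\ldots,x_{k})$ in $\R^{n}$ with $x_{j}-x_{j-1}\in S_{j}$ for all $j$. A loop is a path with $x_{0}=x_{k}=0$. In the vector space $\mathcal{L}$ of loops consider the increasing and the decreasing chain
\[
\mathcal{L}_{j}^{-}:=\{x\mid x_{l}=0\text{ for }l\geq j\},\qquad\mathcal{L}_{j}^{+}:=\{x\mid x_{l}=0\text{ for }l\leq j\}.
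\]
The evaluation $x\mapsto x_{j}$ maps $\mathcal{L}$ onto $D_{j}$. Its kernel is $\mathcal{L}_{j}^{-}+\mathcal{L}_{j}^{+}$, since a loop with $x_j=0$ can be cut at $j$. Choose a basis $(x^{r})$ of $\mathcal{L}$ adapted to both chains, and let
\[
\sR_{j}:=\{r\mid x^{r}\notin\mathcal{L}_{j}^{-}\cup\mathcal{L}_{j}^{+}\}.
\]
The kernel of the evaluation at $j$ is spanned by the $x^{r}$ with $r\notin\sR_{j}$. Hence the vectors $x_{j}^{r}$, $r\in\sR_{j}$, form a basis of $D_{j}$.

Next choose a basis $(v_{c})$ of $\R^{n}$ adapted to the chains $(P_{j})$ and $(H^{-1}F_{j})$, and let $\sC_{j}:=\{c\mid v_{c}\in E_{j}\}$. The vectors $v_{c}$, $c\in\sC_{j}$, form a basis of $E_{j}$. By monotonicity of the four chains, $(\sR_{j})$ and $(\sC_{j})$ have the interval property, and $\#\sR_{j}=\#\sC_{j}$ by (\ref{dim}).

\emph{Step 2: A family of matrix paths.} By (C1) there is for every $c$ a path $y^{c}$ from $v_{c}$ to $Hv_{c}$. We may require that $y_{j}^{c}=0$ whenever $c\in\sC_{j}$. Indeed, if there are such $j$, they form an interval $\{i,\ldots,l\}$. Since $v_{c}\in P_{i}$ and $Hv_{c}\in F_{l}$, a path can reach $0$ at time $i$, rest there until time $l$, and end in $Hv_{c}$.

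For a real matrix $Z=(Z_{rc})$ define $n\times n$ matrices $Y_{j}=Y_{j}(Z)$ by
\[
Y_{j}v_{c}:=y_{j}^{c}+\sum\nolimits_{r}Z_{rc}\,x_{j}^{r}.
\]
Then $Y_{0}=I$, $Y_{k}=H$ and $\im(Y_{j}-Y_{i})\subset S_{ij}$. In particular, $Y_{j}v-v\in P_{j}$ and $Hv-Y_{j}v\in F_{j}$ for all $v$, so that $Y_{j}v\in D_{j}$ if and only if $v\in E_{j}$. Thus $Y_j$ induces an injective map $\R^{n}/E_{j}\rightarrow\R^{n}/D_{j}$, which is bijective by (\ref{dim}). This map does not depend on $Z$, because all $x_{j}^{r}$ lie in $D_{j}$. The restriction $Y_{j}:E_{j}\rightarrow D_{j}$ has the matrix $Z[\sR_{j},\sC_{j}]$ in the bases from Step 1. It follows that
\begin{equation}
\det Y_{j}(Z)=\kappa_{j}\det Z[\sR_{j},\sC_{j}]\label{minor}
\end{equation}
with constants $\kappa_{j}\neq0$.

\emph{Step 3: Equal minors require equal signs.} Suppose that $i<j$ and $(\sR_{i},\sC_{i})=(\sR_{j},\sC_{j})$. We claim that $\kappa_{j}/\kappa_{i}>0$. Put $M:=S_{ij}$ and $N:=HP_{i}+F_{j}$.

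Every element of $M\cap F_{j}$ is the value $x_{j}$ of a loop with $x_{i}=0$. Since $\sR_{i}=\sR_{j}$, the evaluations at $i$ and $j$ have the same kernel, and so $M\cap F_{j}=0$. Now let $w=Hp+f\in M$ with $p\in P_{i}$ and $f\in F_{j}$. Then $Hp\in M+F_{j}=F_{i}$, hence $p\in E_{i}=E_{j}$ and $w\in M\cap F_{j}=0$. Thus $M\cap N=0$.

Choose $Z$ such that the common minor is not zero. Then $Y_{i}$ and $Y_{j}$ are invertible, and Lemma \ref{Lem_nec} applies to $H=(HY_{j}^{-1})(Y_{j}Y_{i}^{-1})Y_{i}$. Together with (C3) it gives $\kappa_{j}/\kappa_{i}=\det(Y_{j}Y_{i}^{-1})>0$.

\emph{Step 4: Conclusion.} We have $\sR_{0}=\sC_{0}=\emptyset$ and $\kappa_{0}=1$. By Step 3, $\det Y_{j}=\kappa_{j}>0$ whenever $\sR_{j}=\emptyset$. For each of the different nonvoid pairs $(\sR_{j},\sC_{j})$ retain one index $j$, and apply Lemma \ref{Lem_signs} with $\varepsilon_{j}=\operatorname{sign}\kappa_{j}$. By (\ref{minor}) and Step 3, the resulting matrix $Z$ satisfies $\det Y_{j}(Z)>0$ for all $j$. Hence $H$ is the product of the matrices $Y_{j}Y_{j-1}^{-1}\in G(S_{j})$.
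\end{proof}

\section{Reachable transition matrices\label{Sec_reach}}

This section transfers Theorem \ref{Thm_alg} to system (\ref{sys}) on a fixed compact interval $[a,b]$. Put $Q(t):=X(a,t)B(t)$ and
\[
V(s,t):=\Big\{\int_{s}^{t}Q(r)u(r)\,dr\ \Big|\ u\in L^{\infty}\Big\},\qquad a\leq s\leq t\leq b.
\]
These subspaces satisfy $V(r,s)+V(s,t)=V(r,t)$. The system is controllable on $[s,t]$ if and only if $V(s,t)=\R^{n}$. For square integrable $B$, the space $V(s,t)$ is the image of the Gramian $\int_{s}^{t}QQ^{\top}$. After removing the free motion, the set to be determined is
\[
\mathcal{R}:=\{X(a,b)X_{U}(b,a)\mid U\text{ is a feedback}\}\subset\GL.
\]

\begin{lemma}\label{Lem_path}
A matrix $H$ lies in $\mathcal{R}$ if and only if there is a bounded measurable $v:[a,b]\rightarrow\R^{m\times n}$ such that $Y(t):=I+\int_{a}^{t}Qv$ is invertible for all $t$ and $Y(b)=H$. A corresponding feedback is $U(t)=v(t)Y(t)^{-1}X(a,t)$.
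\end{lemma}

\begin{proof}
Given $U$, take $v(t)=U(t)X_{U}(t,a)$. Then $Y(t)=X(a,t)X_{U}(t,a)$ by variation of constants. Given $v$, differentiation shows that $X(t,a)Y(t)$ solves (\ref{closed}) for the stated $U$.
\end{proof}

The following theorem solves \cite[Problem 2]{LZT}.

\begin{theorem}\label{Thm_reach}
Let $A$ and $B$ be integrable on $[a,b]$. For $H\in\GL$ the following are equivalent:

(i) $H\in\mathcal{R}$.

(ii) $H\in G(V(t,b))\,G(V(s,t))\,G(V(a,s))$ for all $a\leq s\leq t\leq b$.

(iii) $H$ is compatible with $(V(a,s),V(s,t),V(t,b))$ for all $a\leq s\leq t\leq b$.
\end{theorem}

\begin{proof}
If (i) holds and $Y$ is as in Lemma \ref{Lem_path}, then (ii) follows from
\[
H=(HY(t)^{-1})(Y(t)Y(s)^{-1})Y(s).
\]
Lemma \ref{Lem_nec} shows that (ii) implies (iii). The converse follows from Theorem \ref{Thm_alg}, applied with $k=3$ to the spaces $V(a,s),V(s,t),V(t,b)$. It remains to deduce (i) from (ii).

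\emph{Step 1: Finitely many directions.} Let $\Lambda\subset(a,b)$ be the set of Lebesgue points of $Q$. The space $V(s,t)$ is spanned by the columns of the matrices $Q(\tau)$ with $\tau\in\Lambda\cap(s,t)$, since these columns are limits of averages and $\Lambda$ has full measure.

For every pair $s\leq t$ choose finitely many points of $\Lambda$ in the open intervals $(a,s)$, $(s,t)$ and $(t,b)$ whose columns span $V(a,s)$, $V(s,t)$ and $V(t,b)$, respectively. For all nearby pairs $s'\leq t'$ the chosen points still lie in the corresponding open intervals. The set of pairs is compact, so there is a nonvoid finite set $\Lambda_{0}\subset\Lambda$ with the following property. For all $s'\leq t'$ there are $s\leq t$ such that the columns belonging to the points of $\Lambda_{0}$ in $(a,s')$, $(s',t')$ and $(t',b)$ span spaces containing $V(a,s)$, $V(s,t)$ and $V(t,b)$, respectively.

List all columns belonging to $\Lambda_{0}$ as $q_{j}=Q(\tau_{j})u_{j}$, $j=1,\ldots,k$, where $\tau_{1}\leq\cdots\leq\tau_{k}$ and the $u_{j}$ are standard basis vectors. Put $S_{j}:=\R q_{j}$ and $\tau_{0}:=a$. For $i\leq j$, the property above with $s'=\tau_{i}$ and $t'=\tau_{j}$ yields $s\leq t$ such that
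\[
S_{0i}\supset V(a,s),\qquad S_{ij}\supset V(s,t),\qquad S_{jk}\supset V(t,b).
\]
Hence (ii) implies condition (ii) of Theorem \ref{Thm_alg}. That theorem gives matrices $Y_{0}=I,Y_{1},\ldots,Y_{k}=H$ in $\GL$ and row vectors $w_{j}$ with $Y_{j}-Y_{j-1}=q_{j}w_{j}$. The determinant is affine along directions of rank one. Therefore the polygon with the vertices $Y_{0},\ldots,Y_{k}$ is a compact subset of $\GL$.

\emph{Step 2: Following the polygon.} For small $h>0$ the intervals
\[
J_{j}:=[\tau_{j}+(j-1)h,\ \tau_{j}+jh),\qquad j=1,\ldots,k,
\]
are disjoint subsets of $[a,b]$, arranged in the order of their indices. Let $v_{h}:=h^{-1}u_{j}w_{j}$ on $J_{j}$ and $v_h:=0$ elsewhere. Since $\tau_{j}$ is a Lebesgue point, $h^{-1}\int_{J_{j}}|Qu_{j}-q_{j}|\rightarrow0$ for $h\to0$. Hence the distance of $Y^{h}(t):=I+\int_{a}^{t}Qv_{h}$ from the polygon tends to zero uniformly in $t$, and $Y^{h}(b)\rightarrow H$.

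The columns of $H-Y^{h}(b)$ lie in $V(a,b)$. Apply to them a fixed linear right inverse of the surjection $L^\infty\to V(a,b)$, $u\mapsto\int_{a}^{b}Qu$. This gives $\tilde v_{h}\rightarrow0$ in $L^{\infty}$ with $\int_{a}^{b}Q\tilde v_{h}=H-Y^{h}(b)$. For small $h$, the function $v_{h}+\tilde v_{h}$ satisfies the conditions of Lemma \ref{Lem_path}.
\end{proof}

\begin{remark}
Condition (iii) is a finite test. Here (C1) does not depend on $s,t$. Condition (C2) reads $HV(a,s)+V(s,b)=V(a,b)$, and by monotonicity at most $2n+1$ different pairs of subspaces occur in it. Condition (C3) is void unless $V(s,t)\neq0$ and $V(s,t)\cap V(t,b)=0$. In that case $[s,t]$ contains one of the at most $n$ discontinuities $r$ of $\dim V(\cdot,b)$. For fixed $r$, each of the pairs $(V(a,s),V(s,r))$ and $(V(r,t),V(t,b))$ takes at most $2n+1$ values. Thus at most $n(2n+1)^{2}$ determinants have to be checked.
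\end{remark}

We can now also solve \cite[Problem 1]{LZT}.

\begin{corollary}\label{Cor_full}
One has $\mathcal{R}=\GL$ if and only if there are no times $a\leq s\leq t\leq b$ for which the subspaces $P=V(a,s)$, $M=V(s,t)$ and $F=V(t,b)$ are all proper and satisfy $P\cap M=M\cap F=0$.
\end{corollary}

\begin{proof}
For $s=t$ the stated condition requires that
\begin{equation}
V(a,t)=\R^{n}\ \text{ or }\ V(t,b)=\R^{n}\qquad\text{for every }t\in[a,b].\label{sides}
\end{equation}
This also follows from $\mathcal{R}=\GL$. Indeed, $2I\in\mathcal{R}$ gives $V(a,b)=\R^{n}$. If both spaces in (\ref{sides}) were proper, some $H\in\GL$ would map the first into a hyperplane containing the second, contrary to (C2).

So we may assume (\ref{sides}). Then (C1) and (C2) hold for all $H$ and all $s\le t$. Furthermore, if $P$ and $F$ are proper, then $P+M=M+F=\R^{n}$.

Suppose that (C3) fails for some $H\in\GL$. Then $0\neq M\neq\R^{n}$ and $N=HP+F$ is a complement of $M$. Hence $P$ and $F$ have dimension at most $n-\dim M$. They are proper, and consequently both are complements of $M$.

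Conversely, let $P,M,F$ be proper with $P\cap M=M\cap F=0$. Then $P$ and $F$ are complements of $M$, and none of the three spaces is zero. Choose $H$ with $HM=M$, $\det(H|_{M})<0$ and $HP=F$. A suitable choice of $H|_{P}$ gives $\det H>0$, and $H$ violates (C3).
\end{proof}

\begin{corollary}\label{Cor_three}
If there are $a=t_{0}<t_{1}<t_{2}<t_{3}=b$ with $V(t_{i-1},t_{i})=V(a,b)$ for $i=1,2,3$, then $\mathcal{R}=G(V(a,b))$.
\end{corollary}

\begin{proof}
For all $s\leq t$, one of the three open intervals contains neither $s$ nor $t$. Hence one of the groups in Theorem \ref{Thm_reach}(ii) equals $G(V(a,b))$, and it contains the other two.
\end{proof}

The next example shows that three cannot be replaced by two, neither in Corollary \ref{Cor_three} nor in Theorem \ref{Thm_reach}(ii).

\begin{example}\label{Example}
Let $n=m\geq2$ and $A=0$, and let $\Pi\neq0,I$ be an orthogonal projection. For $k\in\mathbb{Z}$ put
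\[
B(t):=\Pi\text{ on }[2k,2k+1),\qquad B(t):=I-\Pi\text{ on }[2k+1,2k+2).
\]
The system is controllable on every interval of length greater than $1$, in particular on both halves of $[a,b]=[0,3]$. Thus $G(V(t,3))G(V(0,t))=\GL$ for all $t$. However, $s=1$ and $t=2$ give $P=F=\im\Pi$ and $M=\ker\Pi$. By Corollary \ref{Cor_full}, $\mathcal{R}\neq\GL$.
\end{example}

\section{Uniform attainability and Lyapunov reducibility\label{Sec_uniform}}

On an unbounded time interval the feedbacks have to be bounded independently of the initial time. In this section $A$ and $B$ are integrally bounded on $\R$, i.e., the integrals of their norms over intervals of length $1$ are bounded. By Gronwall's inequality there are $c_{0},\gamma>0$ with
\begin{equation}
\Vert X(t,s)\Vert\leq c_{0}e^{\gamma|t-s|}\quad\text{for all }s,t.\label{growth}
\end{equation}
The statements and proofs are the same on the half-line $[0,\infty)$.

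\begin{definition}
(i) System (\ref{sys}) is \emph{uniformly completely controllable} with time $\sigma>0$ if there is $\alpha>0$ such that
\begin{equation}
\int_{s}^{s+\sigma}|B(t)^{\top}X(s,t)^{\top}\xi|\,dt\geq\alpha|\xi|\quad\text{for all }s\in\R,\ \xi\in\R^{n}.\label{UCC}
\end{equation}

(ii) It is \emph{uniformly globally attainable} in time $T>0$ if for every compact $\mathcal{K}\subset\GL$ there is $d>0$ such that for all $s\in\R$ and $H\in\mathcal{K}$ some feedback with $\Vert U\Vert_{\infty}\leq d$ satisfies $X_{U}(s+T,s)=H$.

(iii) It is \emph{globally Lyapunov reducible} if for every integrally bounded $n\times n$ matrix function $C$ there are a feedback $U$ on $\R$ and a Lyapunov transformation $L$ with
\begin{equation}
\dot L=(A+BU)L-LC.\label{similar}
\end{equation}
\end{definition}

Here a Lyapunov transformation is a locally absolutely continuous matrix function such that $L$ and $L^{-1}$ are bounded and $\dot L$ is integrally bounded. If $A,B,C$ are bounded, then so is $\dot L$ by (\ref{similar}). Equation (\ref{similar}) says that $x=L(t)z$ transforms (\ref{closed}) into $\dot z=C(t)z$.

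For bounded $B$, condition (\ref{UCC}) is equivalent to the uniform positivity of the Gramians required by Kalman \cite{Kal}. In general it is the dual form of Tonkov's condition that every state $x$ can be steered to $0$ in time $\sigma$ by a control bounded by $|x|/\alpha$, cf. Zaitsev \cite{ZaiC}.

We will use the set of accretive matrices
\[
\mathcal{A}:=\{K\in\R^{n\times n}\mid K+K^{\top}\text{ is positive definite}\}.
\]
It is an open convex subset of $\GL$ containing $I$, it is closed under inversion, and
\begin{equation}
g\mathcal{A}g^{\top}=\mathcal{A}\quad\text{for every invertible }g.\label{congr}
\end{equation}

The next lemma is a weighted version of \cite[Proposition 3]{LZT}, see also Raginsky \cite[Theorem 1]{Rag}. The weight allows us to treat unbounded $B$ and, in Section \ref{Sec_ap}, to obtain continuous feedbacks.

\begin{lemma}\label{Lem_window}
(i) Let $K\in\mathcal{A}$, let $W$ be positive definite and let $S$ be symmetric with $0\leq S\leq W$. Then $I+S(K-W^{-1})$ is invertible.

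(ii) On $[s,s+\sigma]$ let $\rho\geq0$ be a measurable function such that $\rho B$ is bounded. Put $Q(t):=X(s,t)B(t)$ and $S(t):=\int_{s}^{t}\rho\,QQ^{\top}$, and suppose that $W:=S(s+\sigma)$ is positive definite. Then for $K\in\mathcal{A}$ the feedback
\begin{equation}
U(t)=\rho(t)Q(t)^{\top}(K-W^{-1})\left[I+S(t)(K-W^{-1})\right]^{-1}X(s,t)\label{formula}
\end{equation}
yields $X_{U}(s+\sigma,s)=\Gamma K$, where $\Gamma:=X(s+\sigma,s)W$.
\end{lemma}

\begin{proof}
(i) Let $x$ be in the kernel and put $y:=(W^{-1}-K)x$. Then $x=Sy$. Since $SW^{-1}S\leq S$,
\[
x^{\top}Kx=x^{\top}W^{-1}x-x^{\top}y=y^{\top}(SW^{-1}S-S)y\leq0,
\]
and hence $x=0$.

(ii) Apply Lemma \ref{Lem_path} on $[s,s+\sigma]$ with $v=\rho Q^{\top}(K-W^{-1})$. Then $Y(t)=I+S(t)(K-W^{-1})$ is invertible by (i), and $Y(s+\sigma)=WK$.
\end{proof}

Factorizations of the following kind go back to Ballantine \cite{Bal}. The removal of intermediate factors by congruence appears, for five positive definite factors, in \cite[Corollary 3]{LZT}. Since $\mathcal{A}$ is open, accretive factors can also be chosen uniformly.

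\begin{lemma}\label{Lem_factor}
For all $H,\Gamma_{1},\Gamma_{2},\Gamma_{3}\in\GL$ there are $K_{1},K_{2},K_{3}\in\mathcal{A}$ with
\[
H=\Gamma_{3}K_{3}\,\Gamma_{2}K_{2}\,\Gamma_{1}K_{1}.
\]
If the four given matrices vary in a compact subset of $\GL$, the $K_{i}$ can be taken from a compact subset of $\mathcal{A}$.
\end{lemma}

\begin{proof}
By (\ref{congr}) one has $\mathcal{A}g=g^{-\top}\mathcal{A}$. Hence the set of all such products equals $g\mathcal{AAA}$ for some $g\in\GL$, and it suffices to show that $\mathcal{AAA}=\GL$. Every element of $\GL$ has the form $Se^{\Xi}$ with $S$ positive definite and $\Xi$ skew-symmetric, $\Vert\Xi\Vert\leq\pi$. Write
\[
Se^{\Xi}=\left(Se^{\varepsilon\Xi}\right)e^{(1-\varepsilon)\Xi/2}\,e^{(1-\varepsilon)\Xi/2}.
\]
For small $\varepsilon>0$ the first factor is accretive. The other two are orthogonal with rotation angles of modulus less than $\pi/2$, hence they are accretive as well.

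For data near a given quadruple one can keep $K_{1}$ and $K_{2}$ and solve for $K_{3}$, which depends continuously on the data and remains in $\mathcal{A}$. A finite cover by small compact neighborhoods gives the second assertion.
\end{proof}

\begin{theorem}\label{Thm_uniform}
For system (\ref{sys}) with integrally bounded coefficients the following are equivalent:

(i) It is uniformly completely controllable.

(ii) It is uniformly globally attainable.

(iii) It is globally Lyapunov reducible.

If (i) holds with time $\sigma$, then (ii) holds for every $T\geq3\sigma$. For no $n\geq2$ can the factor $3$ be lowered.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Since (\ref{UCC}) persists when $\sigma$ is increased, we may take $T=3\sigma$. Use the weight $\rho=(1+\Vert B\Vert)^{-1}$ in Lemma \ref{Lem_window}. By (\ref{growth}), $\rho Q$ and $W$ are bounded uniformly in $s$. The Cauchy--Schwarz inequality gives
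\[
\alpha^{2}|\xi|^{2}\leq\Big(\int_{s}^{s+\sigma}|Q^{\top}\xi|\Big)^{2}\leq\xi^{\top}W\xi\int_{s}^{s+\sigma}(1+\Vert B\Vert).
\]
Hence, for all $s$, the matrices $W$ lie in a compact set of positive definite matrices, and the matrices $\Gamma$ lie in a compact subset of $\GL$.

Divide $[s,s+3\sigma]$ into three intervals of length $\sigma$, with associated matrices $\Gamma_{1},\Gamma_{2},\Gamma_{3}$. For $H\in\mathcal{K}$ choose $K_{1},K_{2},K_{3}$ by Lemma \ref{Lem_factor} in a compact subset of $\mathcal{A}$ which is independent of $s$ and $H$, and apply (\ref{formula}) on each interval. Then $X_{U}(s+3\sigma,s)=H$. The triples $(S(t),W,K_{i})$ stay in a compact set on which Lemma \ref{Lem_window}(i) applies. Thus the inverse in (\ref{formula}) is uniformly bounded, and so is $U$.

(ii)$\Rightarrow$(iii). Let $\Psi(t,s)$ be the transition matrix of $\dot z=C(t)z$. The matrices $\Psi((k+1)T,kT)$, $k\in\mathbb{Z}$, lie in a compact subset of $\GL$. Realizing them on the intervals $[kT,(k+1)T]$ gives a bounded feedback on $\R$. The function $L(t):=X_{U}(t,0)\Psi(0,t)$ satisfies (\ref{similar}) and $L(kT)=I$. Hence $L(t)=X_{U}(t,kT)\Psi(kT,t)$ for all $k$, which shows that $L$ and $L^{-1}$ are bounded. By (\ref{similar}), $\dot L$ is integrally bounded.

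(iii)$\Rightarrow$(i). This is a classical argument, cf. Ikeda, Maeda and Kodama \cite{IMK}. For $C=-(\gamma+1)I$ one obtains a feedback with $\Vert X_{U}(t,s)\Vert\leq c_{1}e^{-(\gamma+1)(t-s)}$ for $t\geq s$. Choose $\sigma$ with $c_{0}c_{1}e^{-\sigma}\leq1/2$. Then the left hand side of
\[
X(s,s+\sigma)X_{U}(s+\sigma,s)=I+\int_{s}^{s+\sigma}X(s,t)B(t)U(t)X_{U}(t,s)\,dt
\]
has norm at most $1/2$. Transposing and applying the result to $\xi$, we find
\[
\tfrac12|\xi|\leq c_{1}\Vert U\Vert_{\infty}\int_{s}^{s+\sigma}|B(t)^{\top}X(s,t)^{\top}\xi|\,dt.
\]

Finally, the system in Example \ref{Example} satisfies (\ref{UCC}) for every $\sigma>1$, but it is not globally attainable in any time $T\leq3$.
\end{proof}

\begin{remark}
If $B$ is piecewise continuous, then so is the feedback (\ref{formula}). Thus Theorem \ref{Thm_uniform} also holds in the class of bounded piecewise continuous coefficients and feedbacks, in which the problem is often stated.
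\end{remark}

\section{Almost periodic systems\label{Sec_ap}}

The feedback constructed above does not inherit recurrence properties of the coefficients, since a new factorization is chosen on each interval. The factorization cannot depend continuously on $H\in\GL$, because $\mathcal{A}$ is convex and $\GL$ is not contractible for $n\geq2$; cf. the topological obstruction in \cite{AG}. In this section we show that for almost periodic systems a continuous choice becomes possible on long intervals.

Let $\mathfrak{M}$ be a countable subgroup of $\R$, and let $\Omega$ be the compact group of all homomorphisms from $\mathfrak{M}$ to the unit circle. It carries the flow
\[
(\omega\cdot t)(\lambda):=e^{i\lambda t}\omega(\lambda),\qquad\lambda\in\mathfrak{M}.
\]
The Bohr almost periodic functions with frequencies in $\mathfrak{M}$ are exactly the functions $t\mapsto f(\mathbf{1}\cdot t)$, where $f$ is continuous on $\Omega$ and $\mathbf{1}$ is the unit element.

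Call $\tau>0$ nonresonant if $\tau\lambda\notin2\pi\mathbb{Z}$ for all $0\neq\lambda\in\mathfrak{M}$. This excludes only countably many $\tau$, and positive integer multiples of a nonresonant number are nonresonant. For such $\tau$ let $\theta\omega:=\omega\cdot\tau$. The Birkhoff averages under $\theta$ of any continuous function converge uniformly to its Haar integral, as one checks on characters. In particular, all forward orbits are dense.

Let $\mathcal{G}$ be the group of continuous maps $\Omega\rightarrow\GL$ that are homotopic to the constant $I$, with the topology of uniform convergence. Consider the neighborhood of the identity
\[
\mathcal{N}:=\{K_{2}K_{1}\mid K_{1},K_{2}:\Omega\rightarrow\mathcal{A}\text{ continuous}\}\subset\mathcal{G}.
\]
It is invariant under inversion and under translations of $\Omega$. It is also invariant under conjugation, by (\ref{congr}) and
\[
gK_{2}K_{1}g^{-1}=(gK_{2}g^{\top})(g^{-\top}K_{1}g^{-1}).
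\]
For $g\in\mathcal{G}$ let $\ell(g)$ be the least $q\geq0$ with $g\in\mathcal{N}^{q}$. Subdividing a homotopy shows that $\ell(g)$ is finite, and also that $g$ is a finite product of exponentials of continuous matrix functions. The function $\ell$ is bounded on compact subsets of $\mathcal{G}$, and
\[
\ell(gh)\leq\ell(g)+\ell(h),\qquad\ell(g^{-1})=\ell(g\circ\theta)=\ell(g).
\]

We need the following special case of the main result of Calder and Siegel \cite{CS}.

\begin{theorem}\label{Thm_CS}
Homotopic maps from a finite dimensional normal space to a compact connected smooth manifold with finite fundamental group are uniformly homotopic, i.e., they are joined by a path of maps which is continuous with respect to uniform convergence.
\end{theorem}

The next lemma shows that the iterates of a cocycle have sublinear length. Its proof for $n=2$ is the usual argument for the existence of a fibered rotation number, cf. Johnson and Moser \cite{JM}.

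\begin{lemma}\label{Lem_sublinear}
Let $\tau$ be nonresonant and $g\in\mathcal{G}$, and put $g_{p}(\omega):=g(\theta^{p-1}\omega)\cdots g(\theta\omega)g(\omega)$. Then $\ell(g_{p})/p\rightarrow0$ for $p\rightarrow\infty$.
\end{lemma}

\begin{proof}
The sequence $\ell(g_{p})$ is subadditive, so the limit $\beta$ of $\ell(g_{p})/p$ exists. For $n=1$ one has $\mathcal{A}=\GL$ and $\ell\leq1$. For $n\geq2$ fix an integer $q\geq1$. It suffices to show that $\beta\leq4\pi/q$.

(i) Let $n\geq3$. Write $g_{q}$ as a product of exponentials and approximate the exponents uniformly by real trigonometric polynomials. These involve finitely many frequencies $\lambda_{1},\ldots,\lambda_{d}$. Define
\[
\chi:\Omega\rightarrow\mathbb{T}^{d},\qquad\chi(\omega):=(\omega(\lambda_{1}),\ldots,\omega(\lambda_{d})).
\]
We obtain a map $f:\mathbb{T}^{d}\rightarrow\GL$, homotopic to $I$, with $g_{q}\in\mathcal{N}\,(f\circ\chi)$. The map $\chi$ carries $\theta$ into a translation of $\mathbb{T}^{d}$. By the invariance properties of $\mathcal{N}$ it follows that
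\[
g_{qr}\in\mathcal{N}^{r}\,(f^{(r)}\circ\chi),\qquad r\geq1,
\]
where $f^{(r)}$ is a product of $r$ translates of $f$.

In the polar decomposition $f^{(r)}=S_{r}O_{r}$, the map $S_{r}$ has values in $\mathcal{A}$, and $O_{r}:\mathbb{T}^{d}\rightarrow\mathrm{SO}(n)$ is homotopic to $I$. Together, the $O_{r}$ define a map on the $d$-dimensional metrizable space $\mathbb{N}\times\mathbb{T}^{d}$ which is homotopic to $I$. The fundamental group of $\mathrm{SO}(n)$ is finite, so Theorem \ref{Thm_CS} provides a uniform homotopy. Subdividing it, we find a number $w$, independent of $r$, such that every $O_{r}$ is a product of $w$ continuous maps with values in $\mathcal{A}$. Hence $\ell(g_{qr})\leq r+w+1$, and $\beta\leq1/q$.

(ii) Let $n=2$. Since $g$ is homotopic to $I$, the action of $g(\omega)$ on the circle of rays lifts to increasing homeomorphisms $\tilde g(\omega)$ of $\R$ which commute with translation by $2\pi$ and depend continuously on $\omega$. Define continuous functions
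\[
\varphi_{p}(\omega):=\big(\tilde g(\theta^{p-1}\omega)\circ\cdots\circ\tilde g(\omega)\big)(0).
\]
Every homeomorphism $\psi$ of this kind satisfies $|\psi(x)-x-\psi(0)|\leq2\pi$. Therefore
\[
\Big|\varphi_{qr}-\sum\nolimits_{j=0}^{r-1}\varphi_{q}\circ\theta^{jq}\Big|\leq2\pi r.
\]
The Birkhoff averages for $\theta^{q}$ converge uniformly to a constant. Thus the oscillation $\operatorname{osc}\varphi_{qr}:=\max\varphi_{qr}-\min\varphi_{qr}$ is at most $4\pi r+o(r)$.

Write $g_{p}=\mathrm{Rot}(\varphi_{p})\Delta_{p}$, where $\mathrm{Rot}(\varphi)$ is the rotation by the angle $\varphi$. Then $\Delta_{p}$ is upper triangular with positive diagonal. In its polar decomposition $\Delta_{p}=S\,\mathrm{Rot}(\vartheta)$ one has $\operatorname{tr}S\cdot\cos\vartheta=\operatorname{tr}\Delta_{p}>0$. Hence both factors are accretive and $\Delta_{p}\in\mathcal{N}$. After subtracting a constant multiple of $2\pi$, the function $\varphi_{p}$ is bounded in modulus by $\operatorname{osc}\varphi_{p}+\pi$. So $\mathrm{Rot}(\varphi_{p})$ is a product of at most $\operatorname{osc}\varphi_{p}+5$ continuous rotations by angles of modulus at most $1$. It follows that $\ell(g_{p})\leq\operatorname{osc}\varphi_{p}+6$, and $\beta\leq4\pi/q$.
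\end{proof}

\begin{theorem}\label{Thm_ap}
Let $\mathfrak{M}$ be a countable dense subgroup of $\R$, and let $A$, $B$ and $C$ be Bohr almost periodic with frequencies in $\mathfrak{M}$. Suppose that system (\ref{sys}) is controllable on some compact interval. Then there are a feedback $U$ and a Lyapunov transformation $L$, both almost periodic with frequencies in $\mathfrak{M}$, such that $x=L(t)z$ transforms (\ref{closed}) into $\dot z=C(t)z$.
\end{theorem}

\begin{proof}
Regard $A,B,C$ as continuous functions on $\Omega$. Let $X(t,\omega)$ and $\Psi(t,\omega)$ be the transition matrices from $0$ to $t$ for the coefficients $A(\omega\cdot t)$ and $C(\omega\cdot t)$. For fixed $t$ both belong to $\mathcal{G}$.

We say that $h\in\mathcal{G}$ is \emph{realized in time} $T$ if there is a continuous map $U:[0,T]\times\Omega\rightarrow\R^{m\times n}$, vanishing for $t=0$ and $t=T$, such that the transition matrix $X_{U}(t,\omega)$ of
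\[
\dot x=\left[A(\omega\cdot t)+B(\omega\cdot t)U(t,\omega)\right]x
\]
satisfies $X_{U}(T,\omega)=h(\omega)$ for all $\omega$. If $h$ and $h'$ are realized in times $T$ and $T'$, then $\omega\mapsto h'(\omega\cdot T)h(\omega)$ is realized in time $T+T'$.

\emph{Step 1: Realizable maps.} The set of $\omega$ for which the system with coefficients $A(\omega\cdot t),B(\omega\cdot t)$ is controllable on $[0,\sigma]$ is open and increases with $\sigma$. By assumption it is nonvoid for some $\sigma$. Since forward orbits are dense, these sets cover $\Omega$, and by compactness they equal $\Omega$ for all large $\sigma$. Fix such a $\sigma$ for which $\tau:=2\sigma$ is nonresonant.

Apply Lemma \ref{Lem_window} on $[0,\sigma]$ with the weight $\rho(t)=t(\sigma-t)$. The matrix $W(\omega)$ is positive definite and continuous in $\omega$, so that $\Gamma:=X(\sigma,\cdot)W\in\mathcal{G}$. For continuous $K:\Omega\rightarrow\mathcal{A}$, formula (\ref{formula}) realizes $\Gamma K$ in time $\sigma$. Two such steps realize
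\[
\Gamma(\omega\cdot\sigma)K_{2}(\omega)\Gamma(\omega)K_{1}(\omega)=g(\omega)\left[\Gamma(\omega)^{\top}K_{2}(\omega)\Gamma(\omega)\right]K_{1}(\omega)
\]
for arbitrary continuous $K_1,K_2:\Omega\to\mathcal{A}$, where $g(\omega):=\Gamma(\omega\cdot\sigma)\Gamma(\omega)^{-\top}$ defines an element of $\mathcal{G}$. By (\ref{congr}), every element of $g\mathcal{N}$ is realized in time $\tau$. By concatenation and the invariance of $\mathcal{N}$, every element of $g_{p}\mathcal{N}^{p}$ is realized in time $p\tau$.

\emph{Step 2: The target system.} We claim that $\Psi(T,\cdot)$ is realized in time $T$ for all large $T$. Write $T=p\tau+r$ with $0\leq r<\tau$. Put $\psi:=\Psi(\tau,\cdot)$ and $e_{r}:=X(r,\cdot)^{-1}\Psi(r,\cdot)$, and define
\[
h:=g_{p}^{-1}\,(e_{r}\circ\theta^{p})\,\psi_{p}.
\]
The maps $e_{r}$, $r\in[0,\tau]$, form a compact subset of $\mathcal{G}$. By Lemma \ref{Lem_sublinear},
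\[
\ell(h)\leq\ell(g_{p})+\ell(e_{r})+\ell(\psi_{p})\leq p
\]
for all large $p$ and all $r$. Hence $g_{p}h$ is realized in time $p\tau$. Extending the feedback by zero up to time $T$, we realize
\[
X(r,\theta^{p}\omega)g_{p}(\omega)h(\omega)=\Psi(r,\theta^{p}\omega)\psi_{p}(\omega)=\Psi(T,\omega).
\]

\emph{Step 3: Passage to functions on $\Omega$.} Since $\mathfrak{M}$ is dense, it contains $\lambda>0$ so small that Step 2 applies to $T:=2\pi/\lambda$. Let $U(t,\omega)$ be the resulting feedback and put $\Sigma:=\{\omega\in\Omega\mid\omega(\lambda)=1\}$. The map
\[
[0,T]\times\Sigma\rightarrow\Omega,\qquad(t,\omega)\mapsto\omega\cdot t,
\]
is a continuous surjection of compact Hausdorff spaces, hence a quotient map. It identifies only the points $(T,\omega)$ and $(0,\omega\cdot T)$. For $t=0$ and $t=T$ one has $U(t,\omega)=0$ and $X_{U}(t,\omega)=\Psi(t,\omega)$. Therefore
\[
\hat U(\omega\cdot t):=U(t,\omega),\qquad\hat L(\omega\cdot t):=X_{U}(t,\omega)\Psi(t,\omega)^{-1},\qquad(t,\omega)\in[0,T]\times\Sigma,
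\]
are well defined continuous functions on $\Omega$, and $\hat L$ has values in a compact subset of $\GL$. The functions $t\mapsto\hat U(\mathbf{1}\cdot t)$ and $t\mapsto\hat L(\mathbf{1}\cdot t)$ are almost periodic with frequencies in $\mathfrak{M}$. They satisfy (\ref{similar}) on every interval $[kT,(k+1)T]$, hence on $\R$.
\end{proof}

\begin{remark}
A subgroup of $\R$ is either cyclic or dense. Hence, if the pair $(A,B)$ is not periodic and $C$ is constant, one can take for $\mathfrak{M}$ the frequency module of $(A,B)$.

Density cannot be omitted. In Example \ref{Example} take $n=2$ and multiply $B(t)$ by $\sin^{2}\pi t$. The coefficients are then continuous with frequencies in $\mathfrak{M}=\pi\mathbb{Z}$. Let $C$ be constant with $e^{2C}=-I$. If $U$ and $L$ had period $2$, then $X_{U}(2,0)=-I$. On $[a,b]=[0,2]$ this violates (C3) for $s=0$ and $t=1$.
\end{remark}

Some questions remain open. Theorem \ref{Thm_reach} decides whether a matrix can be reached, but it does not give the least possible norm of the feedback. The proof of Theorem \ref{Thm_ap} produces continuous functions on $\Omega$, and we have not studied higher regularity for smooth or analytic quasi-periodic coefficients. It also relies on cross sections with long constant return times. It would be interesting to know for which other minimal flows the conclusion holds.

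\end{document}
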